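\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Deviations from the Circular Law: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ginibre's ensemble of $N\times N$ complex Gaussian matrices, a smooth linear statistic of the eigenvalue arguments has variance of order $\log N$, and the number of eigenvalues in a sector has variance of order $\sqrt N$. We give a short proof of these theorems of Rider. A telescoping sum shows that the variance of the $k$-th angular mode is within $\min(|k|,N)$ of $\int_0^N(1-e^{-k^2/4t})\,dt$, for all $k$ and $N$. The angular asymptotics at every scale follow from this one inequality. Short proofs of the radial results are included for completeness.
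\end{abstract}

\section{Introduction}

Let $z_1,\dots,z_N$ be the eigenvalues of an $N\times N$ matrix whose entries are independent centered complex Gaussians of variance $1/N$. Ginibre \cite{G} showed that their joint density is proportional to
\begin{equation}\label{dens}
\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N e^{-N|z_j|^2}.
\end{equation}
By the Circular Law they fill the unit disk uniformly as $N\to\infty$. The fluctuations around this limit are measured by the linear statistics $X(f)=\sum_j f(z_j)$. Rider \cite{R} found their covariances when the test functions depend only on the modulus or only on the argument. His principal finding is that smooth functions of the argument have unbounded fluctuations:
\begin{equation}\label{law}
\Cov\bigl(X(f),X(g)\bigr)=\frac{\log N}{4}\int_\T f'g'+o(\log N).
\end{equation}
Our aim is to derive (\ref{law}), and the other angular asymptotics of \cite{R}, from a single elementary inequality.

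The proof in \cite{R} sums a double series of Gamma ratios along its antidiagonals. This produces a family of kernels, analyzed by Laplace's method, and a truncation error, estimated anew for each class of test functions. The work closest to ours is that of Ehrhardt and Rider \cite{ER}, who prove the central limit theorem accompanying (\ref{law}) for a class of rotation invariant weights. They use the matrix $M$ of Section 2, expand its entries by the mean value theorem in a region around the diagonal, and treat the remaining entries separately. We do not reprove their limit theorem. Among related results, \cite{RV} shows that test functions which are smooth in the whole plane have bounded fluctuations, \cite{Li,MMO} give the leading term of the number variance for general sets, and \cite{ES} computes lower order terms for a fixed sector by a saddle point argument.

Here we sum along the diagonals. The terms on the $k$-th diagonal are trapped between an explicit sequence and the same sequence shifted by $k$ places, which determines their sum to within $k$. No term has to be expanded and no truncation error arises. The Gamma ratio in question is Gurland's, and bounds for it are a classical subject \cite{Me}. Our contribution is the use of the shift, and the deduction of all the angular asymptotics from it.

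The theorems below are numbered as in \cite{R}, and no result of that paper is assumed. Test functions are real and measurable, integrals over the circle $\T$ have total mass one, and $\hat f(k)=\int_\T e^{-ik\theta}f(\theta)$. The letter $Z$ denotes a standard Gaussian variable.

The finite $N$ formulas come first. Let $s_1,s_2,\dots$ be independent, with $s_n$ having density $s^{n-1}e^{-s}/\Gamma(n)$, and put $r_n=\sqrt{s_n/N}$.

\begin{thm}\label{t1}
For bounded functions $f,g$ of the modulus,
\[
\Cov\bigl(X(f),X(g)\bigr)=\sum_{n=1}^N\Cov\bigl(f(r_n),g(r_n)\bigr).
\]
\end{thm}

For the arguments, write $D_m=\sum_{|k|\le m}e^{ik\theta}$ and
\[
v_N(k)=N-\sum_{n=|k|+1}^{N}\frac{\Gamma(n-|k|/2)^2}{\Gamma(n)\Gamma(n-|k|)},
\qquad
C_\ell(\theta)=\sum_{s=2\ell}^{2\ell+1}\frac{\Gamma(s/2+1)^2}{s!}(2\cos\theta)^s .
\]

\begin{thm}\label{t2}
For functions $f,g\in L^2(\T)$ of the argument,
\begin{equation}\label{four}
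\Cov\bigl(X(f),X(g)\bigr)=\sum_{k}v_N(k)\,\hat f(k)\hat g(-k).
\end{equation}
Equivalently, with $\phi=f*\tilde g$ and $\tilde g(\theta)=g(-\theta)$, the covariance equals
\begin{equation}\label{ker}
N\phi(0)-\sum_{\ell=0}^{N-1}(C_\ell*\phi)(0)
+\sum_{\ell=\lfloor N/2\rfloor}^{N-1}\bigl((C_\ell-D_{2N-2\ell-2}*C_\ell)*\phi\bigr)(0).
\end{equation}
\end{thm}

In \cite{R}, (\ref{four}) is only a step toward (\ref{ker}). We never use (\ref{ker}), and work instead with the inequality
\begin{equation}\label{key}
\Bigl|\,v_N(k)-\int_0^N\bigl(1-e^{-k^2/4t}\bigr)\,dt\,\Bigr|\le\min(|k|,N),
\end{equation}
which holds for all $k\in\mathbb Z$ and $N\ge1$. Its right side is the variance of the $k$-th mode for a Haar unitary matrix \cite{DE}.

The asymptotics for smooth test functions are as follows. The radial case goes back to Forrester \cite{F}.

\begin{thm}\label{t3}
Let $f,g$ be bounded functions of the modulus with bounded continuous derivatives on $(0,1+\varepsilon)$ for some $\varepsilon>0$. Then
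$\Cov(X(f),X(g))\to\frac12\int_0^1f'(r)g'(r)\,r\,dr$, and $X(f)-EX(f)$ converges in law to a centered Gaussian with the limiting variance.
\end{thm}

The angular case is the main theorem. We prove it in a form valid for every $N$.

\begin{thm}\label{t4}
Let $f,g$ be functions of the argument with $\sum k^2|\hat f(k)|^2$ and $\sum k^2|\hat g(k)|^2$ finite. Then
\begin{equation}\label{main}
\Bigl|\Cov\bigl(X(f),X(g)\bigr)-\frac14\sum_{0<|k|\le\sqrt N}k^2\log\frac{N}{k^2}\,\hat f(k)\hat g(-k)\Bigr|\le2\|f'\|_2\|g'\|_2 .
\end{equation}
In particular (\ref{law}) holds. The error in (\ref{law}) is $O(1)$ if
\begin{equation}\label{logc}
\sum_{k\ne0}k^2\log|k|\,|\hat f(k)\hat g(-k)|<\infty,
\end{equation}
and hence whenever $\sum|k|^{2+\delta}|\hat f(k)|^2<\infty$ for some $\delta>0$. When $f=g$, condition (\ref{logc}) is also necessary for an $O(1)$ error.
\end{thm}

Next let $\#\Theta(A)$ count the eigenvalues with argument in $A$, and $\#\I(A)$ those with modulus in $A$. Their variances are described by
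\[
J(c)=\sqrt\pi\,E\min\bigl(|Z|/\sqrt2,\,c\bigr),\qquad I_{arg}(\beta)=\int_0^1J(\beta r)\,dr .
\]
Since $1-J(c)=\sqrt\pi\,E(|Z|/\sqrt2-c)_+\le\sqrt{\pi/2}\,E[\,|Z|;\,|Z|>\sqrt2c\,]$, we have
\begin{equation}\label{J}
0\le1-J(c)\le e^{-c^2},\qquad 0\le1-I_{arg}(\beta)\le\frac{\sqrt\pi}{2\beta}.
\end{equation}
Near zero, bounded convergence gives $J(c)\sim\sqrt\pi\,c$ and $I_{arg}(\beta)\sim\sqrt\pi\,\beta/2$.

\begin{thm}\label{t5}
Uniformly in $N$ and in arcs $A$ of length $0<\alpha\le\pi$,
\begin{equation}\label{arc}
\Var\#\Theta(A)=\sqrt{N/\pi^3}\;I_{arg}(\sqrt N\alpha)+O\bigl(\log(2+N\alpha)\bigr).
\end{equation}
Thus the variance is $\sqrt{N/\pi^3}+O(\log N)$ for any fixed arc of length in $(0,2\pi)$. If $\alpha\to0$ and $N\alpha\to\infty$, it equals
\[
\begin{cases}
\sqrt{N/\pi^3}\,(1+o(1))&\text{if }\sqrt N\alpha\to\infty,\\
\sqrt{N/\pi^3}\,I_{arg}(\beta)+O(\log N)&\text{if }\sqrt N\alpha=\beta,\\
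(N\alpha/2\pi)(1+o(1))&\text{if }\sqrt N\alpha\to0.
\end{cases}
\]
\end{thm}

\begin{thm}\label{t6}
Uniformly for $a<b$ in a compact subset of $(0,1)$,
\begin{equation}\label{ann}
\Var\#\I([a,b])=(a+b)\sqrt{N/\pi}\;J\bigl(\sqrt N(b-a)\bigr)+O(1).
\end{equation}
Thus the variance is $(a+b)\sqrt{N/\pi}+O(1)$ for fixed $a<b$. If $b\downarrow a$ and $N(b-a)\to\infty$, it equals
\[
\begin{cases}
2a\sqrt{N/\pi}\,(1+o(1))&\text{if }\sqrt N(b-a)\to\infty,\\
2a\sqrt{N/\pi}\,J(c)+O(1)&\text{if }\sqrt N(b-a)=c,\\
N(b^2-a^2)(1+o(1))&\text{if }\sqrt N(b-a)\to0.
\end{cases}
\]
\end{thm}

In all these cases the variance diverges, so the normalized count is asymptotically Gaussian (see the Appendix). The last statement concerns pairs of counts.

\begin{thm}\label{t7}
Fix closed arcs $A,B$ with lengths in $(0,2\pi)$. Then $\Cov(\#\Theta(A),\#\Theta(B))$ equals
\begin{itemize}
\item[(i)] $O(1)$ if they are disjoint, or one lies in the interior of the other;
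\item[(ii)] $+\frac12\sqrt{N/\pi^3}+O(\log N)$ if they are nested and share exactly one endpoint;
\item[(iii)] $-\frac12\sqrt{N/\pi^3}+O(\log N)$ if they meet in a single point.
\end{itemize}
For closed intervals $A,B\subset(0,1)$ of positive length in the same three positions, $\Cov(\#\I(A),\#\I(B))$ is respectively $O(e^{-\kappa N})$ for some $\kappa>0$, $+r\sqrt{N/\pi}+O(1)$, and $-r\sqrt{N/\pi}+O(1)$. Here $r$ is the common endpoint.
\end{thm}

\noindent{\bf Remark} These statements correct some slips in the arXiv version of \cite{R}. The last sum in (\ref{ker}) is printed there with a minus sign and lower limit $\lceil N/2\rceil$. (For $N=2$ and $f=g=\sqrt2\cos2\theta$ the variance is $2$, whereas the printed formula gives $1$.) We have also corrected the factor $1/2\pi$ in Theorem \ref{t5}, an exponent in the definition of $I_{arg}$, the factor $2$ in Theorem \ref{t6}, and the normalizations in Theorem \ref{t7}. In the critical regimes the error terms require $\sqrt N\alpha=\beta$ and $\sqrt N(b-a)=c$, as in the proofs of \cite{R}; otherwise one uses (\ref{arc}) and (\ref{ann}) as they stand.

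\medskip

Section 2 derives the finite $N$ formulas and Section 3 treats the angular statistics. The whole proof of Theorem \ref{t4} consists of the derivation of (\ref{four}) and the first two proofs of Section 3. Section 4, on the radial statistics, and the Appendix follow known lines and are not needed for it.

\section{Covariance Formulas}

The functions
\[
e_n(z)=\Bigl(\frac{N^n}{\pi\Gamma(n)}\Bigr)^{1/2}z^{n-1}e^{-N|z|^2/2},\qquad1\le n\le N,
\]
are orthonormal for Lebesgue measure on $\C$, and the normalized density (\ref{dens}) is $|\det(e_n(z_j))|^2/N!$. With $K(z,w)=\sum_ne_n(z)\overline{e_n(w)}$, the first two correlation functions are $K(z,z)$ and $K(z,z)K(w,w)-|K(z,w)|^2$, see \cite{G}. Setting $M_{mn}(f)=\int_\C f\,\overline{e_m}\,e_n$, we obtain the standard identities
\begin{align}
\Cov\bigl(X(f),X(g)\bigr)&=\int_\C f(z)g(z)K(z,z)-\iint_{\C^2}f(z)g(w)|K(z,w)|^2\label{cK}\\
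&=\sum_nM_{nn}(fg)-\sum_{m,n}M_{mn}(f)M_{nm}(g).\label{cM}
\end{align}

\pf{Proof of Theorem \ref{t1}}
If $f$ depends only on the modulus, polar coordinates show that $M(f)$ is diagonal with $M_{nn}(f)=Ef(r_n)$. Substitute this in (\ref{cM}). \done

\pf{Proof of Theorem \ref{t2}}
If $f$ depends only on the argument, polar coordinates give
\[
M_{mn}(f)=\frac{\Gamma(\frac{m+n}2)}{\sqrt{\Gamma(m)\Gamma(n)}}\,\hat f(m-n).
\]
By Parseval's identity the first sum in (\ref{cM}) is $N\sum_k\hat f(k)\hat g(-k)$. Grouping the second sum by $k=m-n$ gives (\ref{four}).

To reach the form (\ref{ker}), put $p=m-1$ and $q=n-1$. The second sum in (\ref{cM}) is $(T*\phi)(0)$, where
\[
T(\theta)=\sum_{0\le p,q\le N-1}\frac{\Gamma(\frac{p+q}2+1)^2}{p!\,q!}\,e^{i(p-q)\theta}.
\]
By the binomial theorem, $C_\ell$ is the sum of the same terms over all $p,q\ge0$ with $p+q\in\{2\ell,2\ell+1\}$. For such a pair, $\max(p,q)\le N-1$ exactly when $|p-q|\le2N-2\ell-2$. Hence $T=\sum_{\ell=0}^{N-1}D_{2N-2\ell-2}*C_\ell$. Since $C_\ell$ has degree $2\ell+1$, the convolution leaves it unchanged for $\ell<\lfloor N/2\rfloor$, and (\ref{ker}) follows. \done

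\section{Angular Statistics}

\begin{lemma}\label{lem}
Inequality (\ref{key}) holds for all $k\in\mathbb Z$ and $N\ge1$.
\end{lemma}

\pf{Proof of Lemma \ref{lem}}
Both sides are even in $k$ and vanish at $k=0$, so let $k\ge1$. For $n>k$ put
\[
\rho_n=\frac{\Gamma(n-k/2)^2}{\Gamma(n)\Gamma(n-k)},\qquad\text{so that}\qquad
\frac{\rho_{n+1}}{\rho_n}=\frac{(n-k/2)^2}{n(n-k)}.
\]
In the last fraction the numerator exceeds the denominator by $k^2/4$. Therefore $1-1/y\le\log y\le y-1$ gives
\[
\frac{k^2/4}{n(n+1)}\le\frac{k^2/4}{(n-k/2)^2}\le\log\frac{\rho_{n+1}}{\rho_n}\le\frac{k^2/4}{n(n-k)}\le\frac{k^2/4}{(n-k)(n-k+1)}.
\]
The first, middle and last terms telescope, and $\rho_n\to1$ because $\Gamma(n+a)\sim n^a\Gamma(n)$. Summing from $n$ to infinity and exponentiating,
\[
u(n-k)\le\rho_n\le u(n),\qquad\text{where } u(t)=e^{-k^2/4t}.
\]
Thus $\sum_{n=k+1}^N\rho_n$ lies between $\sum_{n=1}^{N-k}u(n)$ and $\sum_{n=1}^Nu(n)$, empty sums being zero. So does $\int_0^Nu(t)\,dt$, since $u$ is positive and increasing. The two bounds differ by $\min(k,N)$ terms, each less than one. As $v_N(k)=N-\sum_{n=k+1}^N\rho_n$, this is (\ref{key}). \done

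\pf{Proof of Theorem \ref{t4}}
For $k\ne0$ the integral in (\ref{key}) equals $k^2G(N/k^2)$, where $G(x)=\int_0^x(1-e^{-1/4t})\,dt$. The integrand of $G$ lies in $[0,1]$, and also in $[\frac1{4t}-\frac1{32t^2},\frac1{4t}]$. Using the first bound for $t\le1$ and the second for $t>1$, we get $|G(x)-\frac14\log_+x|\le1$. Lemma \ref{lem} now gives
\[
\Bigl|v_N(k)-\frac{k^2}4\log_+\frac N{k^2}\Bigr|\le2k^2 .
\]
Insert this in (\ref{four}) and apply the Cauchy--Schwarz inequality to obtain (\ref{main}).

Since $\log_+(N/k^2)=\log N-\log\min(k^2,N)$ and $\sum k^2\hat f(k)\hat g(-k)=\int_\T f'g'$, it follows that
\[
\Cov\bigl(X(f),X(g)\bigr)=\frac{\log N}4\int_\T f'g'-\frac14\sum_{k\ne0}k^2\log\min(k^2,N)\,\hat f(k)\hat g(-k)+O(1).
\]
The last sum is $o(\log N)$ by dominated convergence, and it is bounded under (\ref{logc}). When $f=g$ its terms are nonnegative, so by monotone convergence it is bounded only under (\ref{logc}). Finally, $\sum|k|^{2+\delta}|\hat f(k)|^2<\infty$ implies (\ref{logc}) by Cauchy--Schwarz. \done

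\pf{Proof of Theorem \ref{t5}}
Let $f=1_A$, so that $|\hat f(k)|^2\le\min(\alpha^2,k^{-2})$. Replacing $v_N(k)$ in (\ref{four}) by the integral in (\ref{key}) costs at most
\[
\sum_{k\ne0}\min(|k|,N)\min(\alpha^2,k^{-2})=O\bigl(\log(2+N\alpha)\bigr).
\]
Indeed, the ranges $|k|\le1/\alpha$ and $|k|>N$ contribute $O(1)$, and each remaining term is at most $1/|k|$. Since $e^{-k^2/4t}=E\cos(kZ/\sqrt{2t})$, what is left is
\[
\int_0^NE\,\psi\bigl(Z/\sqrt{2t}\bigr)\,dt,\qquad
\psi(y)=\sum_k|\hat f(k)|^2(1-\cos ky)=\tfrac12\|f(\cdot+y)-f\|_2^2 .
\]
For $|y|\le\pi$ we have $\psi(y)=\min(|y|,\alpha)/2\pi$. For larger $|y|$ both sides of this equation lie in $[0,\frac12]$, and $\int_0^\infty P(|Z|>\pi\sqrt{2t})\,dt=1/(2\pi^2)$. Up to $O(1)$ the integral is therefore
\[
\frac1{2\pi}\int_0^NE\min\Bigl(\frac{|Z|}{\sqrt{2t}},\alpha\Bigr)dt
=\frac1{2\pi^{3/2}}\int_0^NJ(\alpha\sqrt t)\,\frac{dt}{\sqrt t}
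=\sqrt{N/\pi^3}\;I_{arg}(\sqrt N\alpha).
\]
This proves (\ref{arc}). The listed cases follow from (\ref{J}) and the behavior of $I_{arg}$ at zero. An arc longer than $\pi$ has the same variance as its complement. \done

\pf{Proof of Theorem \ref{t7} (angular case)}
If $A$ and $B$ are disjoint, choose smooth $f\ge1_A$ and $g\ge1_B$ on $\T$ with disjoint supports. For both pairs of test functions the first term of (\ref{cK}) vanishes, so
\[
0\le-\Cov\bigl(\#\Theta(A),\#\Theta(B)\bigr)\le-\Cov\bigl(X(f),X(g)\bigr).
\]
The right side is $O(1)$ by Theorem \ref{t4}, because $f'g'=0$. In case (iii), $A\cup B$ is an arc of length less than $2\pi$, and we apply Theorem \ref{t5} to each term on the right of
\[
2\Cov\bigl(\#\Theta(A),\#\Theta(B)\bigr)=\Var\#\Theta(A\cup B)-\Var\#\Theta(A)-\Var\#\Theta(B).
\]
If $A\subset B$, replace $B$ by the closure of its complement. This reverses the sign of the covariance and leads to one of the two cases just treated. \done

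\section{Radial Statistics}

Expanding both determinants in $|\det(e_n(z_j))|^2/N!$ and integrating gives Andr\'eief's identity: for bounded $F$,
\begin{equation}\label{and}
E\prod_jF(z_j)=\det M(F).
\end{equation}
For $F=e^{itf}$ with $f$ radial, $M(F)$ is diagonal. Hence $X(f)$ has the law of the independent sum $\sum_{n\le N}f(r_n)$, which is Kostlan's observation \cite{K}.

\pf{Proof of Theorem \ref{t3}}
The hypotheses give a constant $L$ with $|f(r)-f(r')|\le L|r-r'|$ for $r>0$ and $0<r'\le1$. So the variables $\xi_n=\sqrt N\bigl(f(r_n)-f(\sqrt{n/N})\bigr)$, $n\le N$, satisfy
\[
|\xi_n|\le L|\sqrt{s_n}-\sqrt n|\le L|s_n-n|/\sqrt n,\qquad E\xi_n^4\le9L^4 .
\]
Fix $x\in(0,1]$. Since $\sqrt{s_n}-\sqrt n$ converges in law to $Z/2$, the mean value theorem shows that $\xi_{\lceil Nx\rceil}$ converges in law to $f'(\sqrt x)Z/2$. The variances also converge, by the fourth moment bound. Bounded convergence then gives
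\[
\Var X(f)=\int_0^1\Var\xi_{\lceil Nx\rceil}\,dx\to\frac14\int_0^1f'(\sqrt x)^2dx=\frac12\int_0^1f'(r)^2\,r\,dr,
\]
and the covariance follows by polarization. The fourth moments of the summands $\xi_n/\sqrt N$ add up to $O(1/N)$, so Lyapunov's theorem yields the Gaussian limit. \done

For the counts we pass to Poisson variables, as in \cite{ABE}; see \cite{FL} for related exact formulas. We use the mean central limit theorem \cite{Go} in the following form. If $S_N$ is a sum of $N$ independent copies of a centered variable $Y$ with variance $\sigma^2>0$, and $h$ is $1$-Lipschitz, then
\begin{equation}\label{mean}
\bigl|Eh(S_N)-Eh(\sigma\sqrt NZ)\bigr|\le E|Y|^3/\sigma^2 .
\end{equation}

\pf{Proof of Theorem \ref{t6}}
For $a\le b$ let $R(a,b)=R(b,a)$ be the covariance of $\#\I([0,a])$ and $\#\I([0,b])$, and put $c=\sqrt N(b-a)$. Let $\Pi,\Pi'$ be independent Poisson variables with means $Na^2$ and $Nb^2$. Then $P(r_n\le a)=P(\Pi\ge n)$ and $P(r_n>b)=P(\Pi'<n)$, so Theorem \ref{t1} gives
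\begin{equation}\label{poi}
R(a,b)=\sum_{n=1}^NP(\Pi'<n\le\Pi)=E\bigl(\min(\Pi,N)-\Pi'\bigr)_+ .
\end{equation}
Dropping the minimum costs at most $E(\Pi-N)_+\le a^2/(4(1-a^2))$, since $(y-m)_+\le y^2/4m$ for $m>0$. The variable $\Pi-\Pi'$ is a sum of $N$ independent differences of Poisson variables with means $a^2$ and $b^2$. Hence (\ref{mean}) yields
\[
R(a,b)=\sqrt N\,E\bigl(\sigma Z-(a+b)c\bigr)_++O(1),\qquad\sigma=\sqrt{a^2+b^2}.
\]
The $\sigma$-derivative of this expectation lies in $[0,e^{-c^2/2}]$ for $\sigma\le a+b$. Lowering $\sigma$ to $(a+b)/\sqrt2$, a change of at most $b-a$, therefore costs at most $ce^{-c^2/2}\le1$. This gives
\begin{equation}\label{Rab}
R(a,b)=\frac{a+b}2\sqrt{N/\pi}\,\bigl(1-J(c)\bigr)+O(1).
\end{equation}
The variance in question is $R(a,a)+R(b,b)-2R(a,b)$, which proves (\ref{ann}). The listed cases follow from (\ref{J}) and the behavior of $J$ at zero. \done

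\pf{Proof of Theorem \ref{t7} (radial case)}
For fixed $a<b$, take $e^t=b/a$. By (\ref{poi}),
\[
0\le R(a,b)\le t^{-1}Ee^{t(\Pi-\Pi')}=t^{-1}e^{-N(b-a)^2}.
\]
By (\ref{Rab}), $R(r,r)=r\sqrt{N/\pi}+O(1)$. The three cases now follow, since the covariance for $A=[a,b]$ and $B=[a',b']$ is $R(a,a')+R(b,b')-R(a,b')-R(b,a')$. \done

\section{Appendix}

The Costin--Lebowitz theorem \cite{CL} says that a normalized eigenvalue count is asymptotically Gaussian whenever its variance diverges. We recall the argument of \cite{HKPV}. For a Borel set $S\subset\C$, the matrix $M(1_S)$ is Hermitian with eigenvalues $\lambda_n\in[0,1]$. Taking $F=1+(e^{it}-1)1_S$ in (\ref{and}) gives
\[
Ee^{itX(1_S)}=\prod_{n=1}^N\bigl(1-\lambda_n+\lambda_ne^{it}\bigr).
\]
So the count has the law of a sum of independent Bernoulli variables, and Lindeberg's theorem applies as soon as its variance tends to infinity.

\end{document}
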